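# The quasi-redirecting boundary without assumptions, and the questions of Qing and Rafi

Claude

*Autonomous unpublished manuscript*

**Abstract.** Qing and Rafi constructed a quasi-isometry invariant boundary for proper geodesic spaces that satisfy three assumptions. We construct it for every proper geodesic space, and show that it always contains the sublinearly Morse boundaries. This generality is needed even for groups: we give a finitely generated group that fails Assumptions 1 and 2. We give a second group that satisfies all three assumptions and has metrizable, non-compact boundary. This answers both parts of their Question D, and their Question H, in the negative.

## 1. Introduction

Let $X$ be a proper geodesic space with base point $o$, and write $|x|=d(o,x)$. For $q\ge1$, a path $\gamma$ is *$q$-quasi-geodesic* if
$$|s-t|/q-q\le d(\gamma(s),\gamma(t))\le q|s-t|.$$
It is a *$q$-path* if its domain is $[0,T]$ or $[0,\infty)$ and $\gamma(0)=o$. In the second case it is a *$q$-ray*. A *ray* is a $q$-ray for some $q$. The space $R_q$ of $q$-rays, with locally uniform convergence, is compact and metrizable.

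A ray $\gamma$ *ends in* $\beta$ if $\gamma(t)=\beta(t+c)$ for some $c$ and all large $t$. Write $\alpha\preceq_q\beta$ if, for every $T$, some $q$-ray agrees with $\alpha$ on $[0,T]$ and ends in $\beta$. Write $\alpha\preceq\beta$ if this holds for some $q$. This is the quasi-redirecting preorder of [QR], and $P(X)$ is the associated poset of equivalence classes. The assumptions of [QR] are the following.

- **(A0)** For some $q$, every point lies on a $q$-ray.
- **(A1)** For some $q$, every class contains a $q$-ray.
- **(A2)** For every ray $\alpha$ and every $q$ there is $q'$ such that every $q$-ray $\beta\preceq\alpha$ satisfies $\beta\preceq_{q'}\alpha$.

In [QR], (A2) is required for one ray $\alpha$ in each class. This is equivalent, by Lemma 2.2 below. Cayley graphs of infinite finitely generated groups satisfy (A0) [QR, Lemma 2.5].

### Previous results

Under (A0)–(A2), Qing and Rafi topologize $P(X)$. They show that the result is a quasi-isometry invariant containing each sublinearly Morse boundary $\partial_\kappa X$ [QR, Theorems B and C]. They verify the assumptions for the Croke–Kleiner group, and for groups hyperbolic relative to *mono-directional* subgroups, meaning subgroups $H$ with $P(H)$ a point.

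Later work has proceeded class by class. Nguyen and Qing [NQ] treat non-geometric 3-manifold groups, certain admissible groups, right-angled Artin groups on trees, and right-angled Coxeter groups with planar nerve. They also treat relatively hyperbolic groups whose peripheral subgroups satisfy the assumptions, and map their boundaries onto the Bowditch boundary. Nguyen [N] treats groups of linear divergence and 3-manifold groups. Garcia, Qing and Vest [GQV] study the topology of the boundary, including second countability, when it exists.

To our knowledge, the following questions from [QR] were open. The first part of Question D is repeated in [NQ].

> **Question D.** Is the boundary of a finitely generated group always defined? Is it always compact?
>
> **Question H.** If a group satisfies the assumptions and has metrizable boundary, is it hyperbolic relative to mono-directional subgroups?

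### New results

An *obstacle* is a compact subset $K$ of some $R_q$. Put
$$N(K)=\{\mathbf a\in P(X):\text{ no }\beta\in K\text{ satisfies }[\beta]\preceq\mathbf a\}.$$
Since $N(K)\cap N(K')=N(K\cup K')$ and $N(\emptyset)=P(X)$, these sets are a basis for a topology. Call the resulting space $\partial X$. The definition is modelled on the "miss" half of the Fell topology on closed sets.

**Theorem 1.** *Let $X$ be any proper geodesic space.*

1. *The closure of $\{\mathbf a\}$ in $\partial X$ is $\{\mathbf b:\mathbf a\preceq\mathbf b\}$. Thus the topology determines the order.*
2. *A quasi-isometry $X\to X'$ of proper geodesic spaces induces a homeomorphism $\partial X\to\partial X'$.*
3. *Whenever the Qing–Rafi topology is defined, it is the topology of $\partial X$.*
4. *For every sublinear $\kappa$, the boundary $\partial_\kappa X$ is a topological subspace of $\partial X$.*
5. *For a finitely generated group $G$, the space $\partial G$ maps continuously onto every exponential Floyd boundary. If $G$ is non-elementary relatively hyperbolic, with arbitrary peripheral subgroups, it maps continuously onto the Bowditch boundary.*
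6. *If (A2) holds, then $\partial X$ is second countable.*

So Theorems B and C of [QR] hold with all three assumptions removed. They cannot be extended to all groups by verifying the assumptions:

**Theorem 2.** *There is a finitely generated graphical $C'(1/6)$ group $G$ that satisfies neither (A1) nor (A2). Moreover, every countable poset embeds in $P(G)$.*

**Theorem 3.** *There is a finitely generated classical $C'(1/6)$ group $G'$ that satisfies (A0)–(A2) and whose boundary is metrizable but not compact. It is not hyperbolic relative to mono-directional subgroups.*

Compactness does hold for two families singled out in [QR].

**Proposition 4.** *Let $G$ be a one-ended right-angled Artin group, or the mapping class group of a closed orientable surface of genus at least $2$. Then $P(G)$ has a greatest element and $\partial G$ is compact.*

The groups in Theorems 2 and 3 are given by infinite presentations. We do not settle the finitely presented versions of the questions.

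## 2. Three operations on quasi-geodesics

The first two lemmas are versions of [QR, Lemmas 2.7 and 3.2]. We include proofs to make clear that no assumption is needed.

**Lemma 2.1.** *Let $\alpha,\beta,\gamma_n$ be $q$-rays. Suppose that $d(\gamma_n(t),\alpha(t))\le C$ for $t\le n$, and that $d(\gamma_n(t),\beta(t+c_n))\le C$ for some $c_n$ and all large $t$. Then $\alpha\preceq_{q'}\beta$, where $q'$ depends only on $q$ and $C$.*

*Proof.* Replace $\gamma_n$ by $\alpha$ on $[0,n-1]$ and by $\beta(\cdot+c_n)$ on a far tail, making each transition along a geodesic in unit time. The result is $(q+C)$-Lipschitz and is within $2(q+C)$ of $\gamma_n$ at all times. ∎

In particular:

**(L)** If $\beta_n\to\beta$ in $R_q$, and the $\beta_n$ agree on longer and longer initial intervals with $q'$-rays ending in $\alpha$, then $\beta\preceq\alpha$.

Hence, under (A2), the set $\{\beta\in R_q:\beta\preceq\alpha\}$ is closed.

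**Lemma 2.2.** *Let $0<u_1<v_1<\dots<u_m<v_m$, with $v_i\ge4q^2u_i$. Suppose that $\xi(0)=o$ and that $\xi$ is $q$-quasi-geodesic on each of $[0,v_1],[u_1,v_2],\dots,[u_m,\infty)$. Then $\xi$ is a $2q$-ray.*

*Proof.* If $s<t$ do not lie in a common interval, then $s<u_i<v_i<t$ for some $i$. So
$$d(\xi(s),\xi(t))\ge (t-u_i)/q-q-qu_i\ge t/(2q)-q. \qquad ∎$$

The case $m=1$ gives the following.

**(G)** Let the $q$-ray $\gamma$ end in $\beta$, and fix $T$. If a $q$-ray $\eta$ agrees with $\beta$ for long enough, then some $2q$-ray agrees with $\gamma$ on $[0,T]$ and ends in $\eta$.

Thus $\alpha\preceq_q\beta\preceq_q\gamma$ implies $\alpha\preceq_{2q}\gamma$.

The next lemma extends the surgery of [QR, Lemma 2.6(II)], in which one of the two paths must be geodesic.

**Lemma 2.3.** *Let $\alpha_n,\beta_n$ be $q$-paths with $d(\alpha_n(t_n),\beta_n)=o(t_n)$, where $t_n\to\infty$. Then there are $4q^3$-paths consisting of $\alpha_n[0,s_n]$, a geodesic, and a terminal part of $\beta_n$, with $s_n\to\infty$.*

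*Proof.* Drop the index $n$. Put $L=4q^3$, and choose $u_0$ with $\delta=d(\alpha(t),\beta(u_0))=o(t)$. Choose $s\le t$ and $u\ge u_0$ minimizing
$$L\,d(\alpha(s),\beta(u))+s-u.$$
The minimum exists because $L>q$. Put $D=d(\alpha(s),\beta(u))$. Follow $\alpha$ to $\alpha(s)$, then a unit-speed geodesic to $\beta(u)$, then $\beta$.

For $s'\le s$ and $u'\ge u$, minimality gives
$$L\,d(\alpha(s'),\beta(u'))\ge LD+(s-s')+(u'-u).$$
For $z$ on the geodesic, take $u'=u$ and subtract $L\,d(z,\beta(u))$. This gives
$$L\,d(\alpha(s'),z)\ge L\,d(\alpha(s),z)+(s-s').$$
The corresponding inequality holds for $z$ and $\beta(u')$. So the concatenation is an $L$-path.

Comparison with $(t,u_0)$ gives $D\le\delta+(t+u)/L$. We also have $D\ge u/q-q-qs$ and $u\ge u_0\ge t/q^2-o(t)$. Therefore
$$qs\ge \frac u{2q}-\frac tL-o(t)\ge \frac t{4q^3}-o(t). \qquad ∎$$

**Corollary 2.4.**

*(a) If $q$-rays $\alpha,\beta$ satisfy $\liminf_{t\to\infty}d(\alpha(t),\beta)/t=0$, then $\alpha\preceq_{4q^3}\beta$ and $\beta\preceq_{4q^3}\alpha$.*

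*(b) For every ray $\alpha$ there is a geodesic ray $\sigma\preceq\alpha$* (cf. [QR, Lemma 3.5]).

*Proof.* The hypothesis of (a) is symmetric in $\alpha$ and $\beta$, so Lemma 2.3 applies in both directions. For (b), let $\sigma$ be a subsequential limit of geodesics $[o,\alpha(n)]$, and apply Lemmas 2.3 and 2.1. ∎

## 3. Proof of Theorem 1

**(1)** Each $N(K)$ is closed downwards under $\preceq$. The complement of $N(\{\alpha\})$ is $\{\mathbf b:[\alpha]\preceq\mathbf b\}$. The statement follows.

**(2)** Let $\Phi:X\to X'$ be a quasi-isometry. For a ray $\alpha$, let $\Phi_\#\alpha$ be a piecewise geodesic with value $o'$ at $0$ and value $\Phi(\alpha(n))$ at each integer $n\ge1$. If $\alpha\in R_q$, then $\Phi_\#\alpha$ is a $q'$-ray within $C$ of $\Phi\circ\alpha$ at all times. Here $q'$ and $C$ are independent of $\alpha\in R_q$.

By Lemma 2.1, $\Phi_\#$ induces an order-preserving map $\Phi_*:P(X)\to P(X')$, and a quasi-inverse of $\Phi$ induces its inverse.

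Given an obstacle $K\subset R_q$, let $K'$ be the closure of $\Phi_\#K$ in $R_{q'}$. Let $\beta=\lim\Phi_\#\alpha_n$ with $\alpha_n\in K$, and pass to a subsequence with $\alpha_n\to\alpha\in K$. Then $\beta$ is within $C$ of $\Phi\circ\alpha$, so $[\beta]=\Phi_*[\alpha]$. Thus the classes represented in $K'$ are exactly the images of those represented in $K$. Hence $\Phi_*N(K)=N(K')$. So $\Phi_*$ is open, and likewise so is its inverse.

**(3)** We recall the definition in [QR, §5], assuming (A0)–(A2). For $\mathfrak q=(q,Q)$, a $\mathfrak q$-ray is defined as above, with additive constant $Q$. Each class $\mathbf a$ has a chosen representative $\alpha_{\mathbf a}$ and a function $f_{\mathbf a}(\mathfrak q)\ge\mathfrak q$ realizing (A2). These determine a function $F_{\mathbf a}\ge f_{\mathbf a}+(1,1)$.

Fix $\mathbf a$ and $r$. Call a pair $(\beta,\mathfrak q)$ *bad* if $\beta$ is a $\mathfrak q$-ray and no $F_{\mathbf a}(\mathfrak q)$-ray both agrees with $\beta$ up to radius $r$ and ends in $\alpha_{\mathbf a}$. Let $U(\mathbf a,r)$ be the set of classes containing no ray of a bad pair. The Qing–Rafi topology is the one in which the sets $U(\mathbf a,r)$ form a neighbourhood basis at $\mathbf a$.

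Enlarging the functions does not change that topology [QR, Remark 5.8], so we take $f_{\mathbf a}$ continuous and large. The constants $\mathfrak q$ of bad pairs are bounded in terms of $r$ [QR, Lemma 5.3]: for large $\mathfrak q$ one can return to $o$ and then follow $\alpha_{\mathbf a}$.

*Step 1: $U(\mathbf a,r)$ is a neighbourhood of $\mathbf a$ in $\partial X$.* The closure $K$ of the set of rays in bad pairs is an obstacle, and $N(K)\subset U(\mathbf a,r)$. We must show that $\mathbf a\in N(K)$.

If not, there are bad pairs $(\beta_n,\mathfrak q_n)\to(\beta,\mathfrak q)$ with $\beta\preceq\alpha_{\mathbf a}$. Choose a time $T$ by which every $\beta_n$ has reached radius $r$. Choose an $f_{\mathbf a}(\mathfrak q)$-ray $\gamma$ that agrees with $\beta$ on $[0,T]$ and ends in $\alpha_{\mathbf a}$. Join $\beta_n[0,T]$ to $\gamma[T,\infty)$ by a unit-speed geodesic.

Since $\beta_n\to\gamma$ uniformly on $[0,T]$, the result has constants $f_{\mathbf a}(\mathfrak q)+o(1)$. For large $n$ these are at most $F_{\mathbf a}(\mathfrak q_n)$, contradicting badness.

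*Step 2: each $N(K)$ is Qing–Rafi open.* Let $\mathbf a\in N(K)$. For some $r$, no class in $U(\mathbf a,r)$ meets $K$. Otherwise compactness and (L) would give $\beta\in K$ with $\beta\preceq\alpha_{\mathbf a}$.

Let $V\ni\mathbf a$ be the Qing–Rafi interior of this $U(\mathbf a,r)$. By (A2), every $U(\mathbf b,s)$ contains all classes below $\mathbf b$. So $V$ is closed downwards, and therefore $V\subset N(K)$. This proves (3).

*Remark.* If $\preceq$ is symmetric, the first paragraph of Step 2 already gives $U(\mathbf a,r)\subset N(K)$. In that case we have proved directly that the sets $U(\mathbf a,r)$ are neighbourhood bases. Theorem 3 therefore does not rely on the general verification of the neighbourhood axioms in [QR, Lemma 5.4(III)], which appears to use a bound on $f_{\mathbf b}$ independent of $\mathbf b$.

**(4)** We use the definitions of [QRT], as recalled in [QR, §6]. Let $\beta_r$ be the first point of $\beta$ at radius $r$, and let $\beta|_r$ be the segment up to that point. A point $\mathbf a\in\partial_\kappa X$ is the set of rays that sublinearly track a $\kappa$-Morse geodesic ray $\alpha$. The ray $\alpha$ has a proper gauge function $m$. Put
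$$\mathcal N(\mathfrak q)=\{x:d(x,\alpha)\le m(\mathfrak q)\kappa(|x|)\},$$
and call $\mathfrak q$ *$r$-small* if $m(\mathfrak q)\le r/(2\kappa(r))$. The Morse property is:

**(M)** For every sublinear $\kappa'$ and every $r$ there is $R$ with the following property. If $\mathfrak q$ is $r$-small and a $\mathfrak q$-ray $\beta$ satisfies $d(\beta_R,\alpha)\le\kappa'(R)$, then $\beta|_r\subset\mathcal N(\mathfrak q)$.

Let $V(r)$ be the set of $\mathbf b\in\partial_\kappa X$ such that $\beta|_r\subset\mathcal N(\mathfrak q)$ for all $r$-small $\mathfrak q$ and all $\mathfrak q$-rays $\beta\in\mathbf b$. These sets form a neighbourhood basis at $\mathbf a$.

By (M), every $\mathfrak q$-ray in $\mathbf a$ lies in $\mathcal N(\mathfrak q)$. If $\beta\preceq\alpha$, the redirecting rays therefore lie in a single $\mathcal N(\mathfrak q)$. So does $\beta$, and hence $\beta\in\mathbf a$. Conversely, all rays in $\mathbf a$ are equivalent by Corollary 2.4(a). Thus points of $\partial_\kappa X$ are minimal elements of $P(X)$, as in [QR, Proposition 6.5]. Such a point lies in $N(K)$ exactly when it is disjoint from $K$.

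Given $r$, choose $q$ so that $R_q$ contains all rays with $r$-small constants. Apply (M) with $\kappa'=(m(q,q)+1)\kappa$. Let $K$ be the set of $q$-rays containing a point $x$ with $|x|=R$ and $d(x,\alpha)\ge\kappa'(R)$. This is an obstacle disjoint from $\mathbf a$, and (M) gives $N(K)\cap\partial_\kappa X\subset V(r)$.

Conversely, let $K\subset R_q$ be an obstacle disjoint from $\mathbf a$. Suppose that for every $n$ some class in $V(n)$ contains a ray $\beta_n\in K$. A subsequential limit lies in $K$ and has image in $\mathcal N(q,q)$. It therefore belongs to $\mathbf a$, a contradiction. So $V(n)\subset N(K)$ for some $n$.

**(5)** Fix $0<\lambda<1$, and give each edge at distance $n$ from $o$ the length $\lambda^n$. The Floyd boundary is the set of points added in the metric completion. The Floyd length of $\alpha[t,\infty)$ tends to $0$ uniformly over $\alpha\in R_q$. So each ray has an endpoint $e(\alpha)$, the map $e$ is continuous on each $R_q$, and $\alpha\preceq\beta$ implies $e(\alpha)=e(\beta)$.

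Thus $e$ is defined on $\partial G$. It is onto: if $x_n$ converges to a Floyd point, then any subsequential limit of geodesics $[o,x_n]$ ends at that point.

For an open set $V$ in the Floyd boundary, the geodesic rays with endpoint outside $V$ form an obstacle $K$. Corollary 2.4(b) gives $e^{-1}(V)=N(K)$, so $e$ is continuous. In the relatively hyperbolic case, the Floyd boundary for some $\lambda$ maps continuously onto the Bowditch boundary, by Gerasimov's theorem [Ge].

**(6)** In each $R_q$, consider finite unions of closed balls with rational radii and centres in a countable dense set. Let $\mathbf a\in N(K)$ with $K\subset R_q$. Under (A2), the $q$-rays below $\mathbf a$ form a closed set disjoint from $K$. So one of these countably many unions, say $K'$, contains $K$ and misses that set. Then $\mathbf a\in N(K')\subset N(K)$. ∎

## 4. Proof of Proposition 4

Let $S$ be the standard generating set, or the set of Humphries twists. Join two elements of $S$ when they generate an undistorted $\mathbb Z^2$. This graph is connected and has an edge. For mapping class groups we use that twists about disjoint non-isotopic curves generate an undistorted $\mathbb Z^2$ [FLM].

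For $x\in S^{\pm1}$, let $[g,x)$ be the half-line $g,gx,gx^2,\dots$. A *turn* replaces $[g,x)$ by $[g,y)$, where the generators underlying $x$ and $y$ are adjacent. A *slide* replaces $[g,x)$ by $[gx^{\pm1},x)$, which has the same tail. Finitely many turns and slides take any half-line to a fixed half-line $\zeta=[1,x_0)$.

Let $\alpha$ be a $q$-ray and let $g$ be a vertex far along it. Go geodesically from $o$ to a nearest point of the line $g\langle x_0\rangle$, and then along the line through $g$. This is a ray with uniform constants [QR, Lemma 2.6(I)]. By Lemma 2.3 there is $L=L(q)$ such that, for every $T$, some $L$-ray agrees with $\alpha$ on $[0,T]$ and ends in a half-line.

Now realize the required turns one after another. To turn from $[g,x)$ to $[g,y)$, use the path from $g$ labelled $x^ry^rx^{-r}yyy\cdots$. It is $3$-quasi-geodesic in $\mathbb Z^2$, so after enlarging $L$ it is $L$-quasi-geodesic in $G$. Choose each successive $r$ large enough for Lemma 2.2. We obtain a $2L$-ray that agrees with $\alpha$ on $[0,T]$ and ends in $\zeta$.

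So $[\zeta]$ is the greatest element. Its only neighbourhood is $\partial G$, which is therefore compact. ∎

## 5. Realizing graphs in groups

We build groups containing prescribed graphs in such a way that no new redirections appear between rays of a graph. Small intersections with relators, and passage to finite subpresentations, were used to study Morse geodesics in [ACGH] and [CH]. Here we need to control all quasi-geodesics.

### Small cancellation facts

Let $\Gamma$ be a directed graph labelled by a finite set $S$, such that non-backtracking paths have freely reduced labels. Let $G(\Gamma)$ be the group generated by $S$ whose relations are the labels of simple cycles of $\Gamma$, and let $X$ be its Cayley graph. A *piece* is a non-backtracking path whose label can be read from two different vertices of $\Gamma$.

Assume the $C'(1/6)$ condition: every piece in a simple cycle $C$ is shorter than $|C|/6$. We use the following facts.

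**(F1)** Every trivial word bounds a van Kampen diagram whose faces are labelled by simple cycles of $\Gamma$ and whose interior arcs are pieces [GS, Lemma 2.4].

**(F2)** (Strebel; see [GS, Theorem 2.12].) Suppose such a diagram is a disc whose boundary is divided into two reduced sides. Suppose that every face with exactly one exterior arc, that arc lying in one side, has at least four interior arcs. Then the diagram is a single face or a ladder. A ladder is a row of faces in which consecutive faces share one arc joining the two sides.

**(F3)** Every label-preserving map from a component of $\Gamma$ to $X$ is an isometric embedding [GS, Lemma 2.15].

**(F4)** If $\Gamma$ is finite, then $G(\Gamma)$ is hyperbolic [Gr].

Call the images in (F3) *copies*, and call the images of simple cycles *relators*. A non-backtracking path lying in two different copies is a piece.

### The construction

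A *template* is a graph with vertex degrees between $1$ and $4$, together with the following data:

- a partition of its edges into non-empty finite *stages* $1,2,\dots$;
- a positive integer *weight* on each edge.

Loops, multiple edges and several components are allowed.

We will choose even integers $\ell_1\ll\ell_2\ll\cdots$. Form $\Gamma$ by subdividing each edge of stage $n$ and weight $w$ into $w\ell_n$ unit edges. Call the original vertices *nodes* and the subdivided edges *branches*. Let $\Gamma_n$ be the union of the branches of stage at most $n$. Let $M_n$ be its total length, and put $p_n=12\sqrt{M_n}$.

Take $S=\{a,b,c_1,c_2,c_3,c_4\}$. Orient the branches and list them in order of stage. Label each by $c_i\,u\,c_j^{-1}$, where $u$ is the next unused block, of the required length, of the infinite word
$$ba\,ba^2\,ba^3\cdots.$$
The indices are fixed in advance so that the branch ends at each node receive different letters $c_i$. Non-backtracking paths then have reduced labels.

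Each word $ba^jb$ can be read at most once in $\Gamma$. The exponents met in $\Gamma_n$ are at most $\sqrt{2M_n}$. So a piece inside a branch of $\Gamma_n$ has length at most $2\sqrt{2M_n}+3\le p_n/2$. We will have $\ell_n\ge30p_n$ for all $n$. Then no piece contains a whole branch, and pieces in $\Gamma_n$ have length at most $p_n$.

The *stage* of a simple cycle, or of a relator, is the largest stage of its branches. A cycle of stage $n$ has length at least $\ell_n$, and its pieces have length at most $p_n$. So $\Gamma$ and each $\Gamma_n$ satisfy $C'(1/6)$.

Let $X_n$ be the Cayley graph of $G(\Gamma_n)$ over $S$. It depends only on $\ell_1,\dots,\ell_n$, and it is hyperbolic by (F4). Choose $H_n$ so that every $n$-quasi-geodesic segment in $X_n$ is within Hausdorff distance $H_n$ of any geodesic with the same endpoints. Put $Q_n=2(n+1)H_n+n^2$, and $M_0=Q_0=0$. Choose the $\ell_n$ inductively so that
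$$\ell_n\ge10n(n+2)p_n,\qquad \ell_n\ge nM_{n-1},\qquad \ell_n>2Q_{n-1}.\tag{5.1}$$
This is possible because $p_n=O(\sqrt{\ell_n})$ once the earlier choices are fixed.

### Taut paths

A unit-speed edge path in $X$ is *taut* if it does not backtrack and, for every relator $C$ of any stage $n$, it contains no subpath of $C$ of length at least $|C|-(n+2)p_n$. Geodesics are taut.

**Lemma 5.1.** *For every $q$ there is $H(q)$ with the following properties. Every finite $q$-path ending at a vertex is within Hausdorff distance $H(q)$ of a taut path with the same endpoints. Every $q$-ray is within Hausdorff distance $H(q)$ of a taut quasi-geodesic ray.*

*Proof.* Let $\gamma$ be a finite $q$-path. By joining vertices nearest to its integer-time points, we may assume that $\gamma$ is a unit-speed $n$-quasi-geodesic edge path, where $n=n(q)$ is an integer.

The path in $X_n$ with the same label is also $n$-quasi-geodesic, since $X_n\to X$ is $1$-Lipschitz. Join its endpoints by a geodesic of $X_n$, and let $\bar\gamma$ be the image of that geodesic in $X$. Then $\bar\gamma$ is within Hausdorff distance $H_n$ of $\gamma$. Comparing two of its points with points of $\gamma$ that are nearby in $X_n$ gives
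$$|s-t|\le 2H_n+n\big(d(\bar\gamma(s),\bar\gamma(t))+2H_n\big)+n^2=n\,d(\bar\gamma(s),\bar\gamma(t))+Q_n.\tag{5.2}$$

Since $\bar\gamma$ comes from a geodesic of $X_n$, it does not backtrack, and no relator of stage at most $n$ violates tautness. Suppose a relator $C$ of stage $m>n$ does. The offending subpath has endpoints at distance at most $(m+2)p_m$. By (5.2) and (5.1),
$$\ell_m\le|C|\le(n+1)(m+2)p_m+Q_n<\ell_m/10+\ell_m/2,$$
a contradiction.

For a ray, apply this to initial segments and take a subsequential limit. Tautness, the Hausdorff bound and (5.2) pass to the limit. ∎

**Lemma 5.2.** *Taut paths are embedded. Two finite taut paths with the same endpoints decompose as $\gamma=\gamma_1\cdots\gamma_k$ and $\gamma'=\gamma'_1\cdots\gamma'_k$ in the following way. There are paths $\rho_i$ from the end of $\gamma_i$ to the end of $\gamma_i'$, with $\rho_0$ and $\rho_k$ trivial, such that for each $i$ one of these holds:*

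*(i) $\gamma_i=\gamma'_i$, and $\rho_{i-1},\rho_i$ are trivial;*

*(ii) $\gamma_i\rho_i(\gamma'_i)^{-1}\rho_{i-1}^{-1}$ is a relator $C_i$. If its stage is $n$, then $|\rho_{i-1}|,|\rho_i|\le p_n$ and $|\gamma_i|,|\gamma_i'|>np_n$.*

*Proof.* Since $3p_n\le(n+2)p_n$, disc diagrams with taut sides satisfy the hypothesis of (F2).

A shortest non-trivial closed subpath of a taut path would bound a disc diagram. Apply (F2), with one corner at the base of the loop and the other anywhere. Either there is a single face, or one of the two end faces of the ladder has its exterior arc inside the taut path. Both cases contradict tautness. So taut paths are embedded.

A diagram for $\gamma(\gamma')^{-1}$ therefore has embedded sides, and so is a chain of segments and discs. The segments give (i). By (F2), the faces of the discs give relators as in (ii), with each $\rho_i$ trivial or a piece. Tautness of $\gamma'$ gives
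$$|\gamma_i|\ge|C_i|-|\gamma_i'|-2p_n>np_n,$$
and the same argument applies to $\gamma'_i$. ∎

**Lemma 5.3.** *For every $q$ there is $q^*$ such that the following hold for every copy $Y\subset X$ containing $o$.*

*(a) If $\alpha,\beta$ are $q$-rays in $Y$ and $\alpha\preceq_q\beta$ in $X$, then $\alpha\preceq_{q^*}\beta$ in $Y$.*

*(b) If a $q$-ray $\alpha$ of $X$ satisfies $\alpha\preceq\beta$ for some ray $\beta$ in $Y$, then $\alpha$ is equivalent to a $q^*$-ray in $Y$.*

*Proof.* Let $\gamma$ be a taut path with endpoints in $Y$. Apply Lemma 5.2 with $\gamma'$ a geodesic in $Y$. In case (ii), $\gamma'_i$ is too long to be a piece, so $C_i\subset Y$. Hence $\gamma\subset Y$. By Lemma 5.1, every $q$-path ending at a vertex of $Y$ lies within $H(q)$ of $Y$. The same is then true of every $q$-ray that ends in a ray of $Y$.

A $q$-ray lying within $D$ of $Y$ can be projected to $Y$: take nearest points at integer times and join them by geodesics in $Y$. The constants of the new ray, and its distance from the old one, depend only on $q$ and $D$. Projecting the redirecting rays and applying Lemma 2.1 in $Y$ proves (a).

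In (b), the redirecting rays lie in some common bounded neighbourhood of $Y$, so $\alpha$ does too. We need a bound depending only on $q$. Apply Lemma 2.3 to $\alpha$ and to geodesics in $Y$ from $o$ to vertices nearest $\alpha(n)$. It shows that arbitrarily long initial segments of $\alpha$ extend to $4q^3$-paths ending at vertices of $Y$. So $\alpha$ lies within $H(4q^3)$ of $Y$. Now project $\alpha$ to $Y$. ∎

## 6. Proof of Theorem 2

The template has rooted components $Z,Y_1,Y_2,\dots$. They are sparse variants of the spaces in [QR, Examples 7.2 and 3.7]. Each node has a *level*, and branches of stage $n$ join level $n-1$ to level $n$.

**The graph $Y_k$.** Its root is $u_{k-1}=v_{k-1}$, of level $k-1$. For each $n\ge k$ it has two nodes $u_n,v_n$ of level $n$ and three branches of stage $n$:

- $u_{n-1}u_n$ and $u_{n-1}v_n$, of weight $1$;
- $v_{n-1}v_n$, of weight $k$.

**The graph $Z$.** Fix a partial order $\trianglelefteq$ on $\{0,1,2,\dots\}$ with greatest element $0$ that contains every countable poset. For example, add a top element to the Fraïssé limit of the finite posets.

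The nodes of level $n$ are the pairs $(i,n)$ with $0\le i\le n$, and the root is $(0,0)$. Branches of weight $1$ join $(i,n-1)$ to $(i,n)$ for $i<n$, and join $(n-1,n-1)$ to $(n,n)$.

For each $n\ge2$ choose a strictly ordered pair $i_n\lhd j_n$ with $i_n,j_n<n$, so that every pair $i\lhd j$ is chosen infinitely often. Add a *bridge* of weight $i_n$ from $(i_n,n-1)$ to $(j_n,n)$.

All degrees are at most $4$ and all stages are finite. Let $G=G(\Gamma)$, and identify each component with its copy rooted at $o$.

On each component, let $h$ equal $\ell_1+\dots+\ell_n$ at level $n$ and be affine on branches. Then $h$ is $1$-Lipschitz. Every node is reached from the root by an ascending path of branches of weight $1$. By (5.1), a node $x$ of level $n$ therefore has $|x|=(1+o(1))\ell_n$, and $\ell_{n-1}=o(\ell_n)$.

**Lemma 6.1.** *For each component and each $q$ there is $T$ with the following property. After time $T$, a $q$-ray in that component crosses branches from end to end only upwards, and only if their weight is at most $2q^2$.*

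*Proof.* A branch crossed at a late time has large stage $n$. Its upper node can be visited only at times at least $(1+o(1))\ell_n/q$, and its lower node only at times $o(\ell_n)$. So the crossing is upwards. If the weight is $w$, the crossing takes time at least $w\ell_n/q$ and at most $q((1+o(1))\ell_n+q)$. Hence $w\le2q^2$ for large $n$. ∎

**Failure of (A1).** Let $\beta_k$ be the path in $Y_k$ formed by the branches $v_{n-1}v_n$. Define a function on $Y_k$ that is arc length on $\beta_k$, zero on the branches $u_{n-1}u_n$, and affine on the remaining branches. Its value at $v_n$ is at most $2k\ell_n$, so it is $2k$-Lipschitz. Hence $\beta_k$ is a $2k$-ray.

Suppose there is $q$ such that each class $[\beta_k]\in P(G)$ contains a $q$-ray. By Lemma 5.3(b), $[\beta_k]$ contains a $q^*$-ray $\gamma$ lying in $Y_k$. By Lemma 5.3(a), $\beta_k\preceq\gamma$ within $Y_k$.

The only upward branch at $v_n$, for $n\ge k$, is $v_nv_{n+1}$. By Lemma 6.1, a redirecting ray that follows $\beta_k$ for long enough must cross all later branches of $\beta_k$. So $\gamma$ crosses branches of weight $k$ at arbitrarily late times. Lemma 6.1 gives $k\le2(q^*)^2$, which is false for large $k$.

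**The poset, and failure of (A2).** Let $\alpha_i$ be the ray in $Z$ through
$$(0,0),(1,1),\dots,(i,i),(i,i+1),(i,i+2),\dots.$$
It is geodesic, since $h$ increases along it at unit speed.

Suppose $i\lhd j$. Follow $\alpha_i$ to an arbitrarily distant bridge for the pair $(i,j)$, cross it, and follow $\alpha_j$. Along this path $h$ increases at rate at least $1/i$, so the path is an $i$-ray. Thus $\alpha_i\preceq\alpha_j$.

Conversely, suppose $i\ne j$ and $\alpha_i\preceq_q\alpha_j$ in $X$. By Lemma 5.3(a), $\alpha_i\preceq_{q^*}\alpha_j$ in $Z$. Take a redirecting ray that follows $\alpha_i$ to a node $(i,n)$ with $n>i$, beyond the time given by Lemma 6.1.

An upward branch from a node $(i',m)$ with $i'<m$ leads to a node $(j',m+1)$ with $j'<m+1$ and $i'\trianglelefteq j'$. Since the ray ends in $\alpha_j$, we get $i\lhd j$. Moreover, the ray leaves $\alpha_i$ by a bridge of weight $i$, so $i\le2(q^*)^2$.

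Hence $i\mapsto[\alpha_i]$ is an order embedding. Also, all the geodesic rays $\alpha_i$ satisfy $\alpha_i\preceq\alpha_0$, but no single $q$ gives $\alpha_i\preceq_q\alpha_0$ for all $i$. So (A2) fails. ∎

## 7. Proof of Theorem 3

Take as template a disjoint union of loops of weight $1$, one in each stage. Then $G'=G(\Gamma)$ is a classical $C'(1/6)$ group. Relators are isometrically embedded in its Cayley graph $X$, and a common subpath of two different relators is a piece.

### Redirection is symmetric

Put $\theta(v)=\max\{p_n:np_n\le v\}$, with $\max\emptyset=0$. For every $N$ we have $\theta(v)\le\max(p_N,v/N)$. So $\theta(v)=o(v)$.

Let $\gamma$ be a taut ray. An interval $[u,v]$ is *long* for a relator $C$ of stage $n$ if it is a maximal interval mapped into $C$ by $\gamma$, and $v-u>np_n$. Intervals mapped into $C$ are bounded, because $\gamma$ is embedded.

A positive integer $v$ is a *gate* if it lies in no long interval or is the right endpoint of a long interval. There are arbitrarily large gates: a positive integer that is not a gate lies in a long interval, whose right endpoint is a gate.

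**Lemma 7.1.** *Let $v$ be a gate and $T>v$ an integer. Every taut path $\gamma'$ from $o$ to $\gamma(T)$ passes within $2\theta(v)$ of $\gamma(v)$.*

*Proof.* Apply Lemma 5.2 to $\gamma[0,T]$ and $\gamma'$. Choose $i$ with $\gamma_i=\gamma[x,y]$ and $x<v\le y$. In case (i), $\gamma(v)$ lies on $\gamma'$.

In case (ii), $[x,y]$ lies in a long interval for $C_i$. So $v$ is the right endpoint of a long interval $[u,v]$ for some relator $C$. If $C$ has stage $n$, then $p_n\le\theta(v)$.

If $C=C_i$, then $y=v$ by maximality. The path $\rho_i$ joins $\gamma(v)$ to $\gamma'$ and has length at most $p_n$.

If $C\ne C_i$, then $\gamma[\max(u,x),v]$ is a piece in $C$. Its length is at most $p_n<v-u$, so $v-x\le p_n$. The path $\rho_{i-1}$ joins $\gamma(x)$ to $\gamma'$. If it is non-trivial, it lies in a relator $C_{i-1}$ whose stage $m$ satisfies $mp_m<|\gamma_{i-1}|\le v$. So $|\rho_{i-1}|\le p_m\le\theta(v)$. ∎

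**Proposition 7.2.** *If $\alpha\preceq\beta$ in $X$, then $\liminf_{t\to\infty}d(\beta(t),\alpha)/t=0$.*

*Proof.* Let $\gamma$ be a taut ray at finite Hausdorff distance from $\beta$. By Corollary 2.4(a), $\alpha\preceq_q\gamma$ for some $q$.

Fix a gate $v$ of $\gamma$. By Lemmas 5.1 and 7.1, every $q$-ray ending in $\gamma$ passes within $2\theta(v)+H(q)$ of $\gamma(v)$. It does so at a time bounded in terms of $q$ and $v$. Choosing such a ray that agrees with $\alpha$ beyond that time, we get
$$d(\gamma(v),\alpha)\le2\theta(v)+H(q)=o(v).$$
A point of $\beta$ nearest to $\gamma(v)$ has parameter comparable to $v$. Let $v\to\infty$ through gates. ∎

With Corollary 2.4(a), this gives, for $q$-rays $\alpha$ and $\beta$,
$$\alpha\preceq\beta\quad\Longrightarrow\quad\alpha\preceq_{4q^3}\beta\ \text{ and }\ \beta\preceq_{4q^3}\alpha.\tag{7.1}$$
So $\preceq$ is symmetric and (A2) holds. By Corollary 2.4(b), every class contains a geodesic ray, so (A1) holds. (A0) holds because $X$ is an infinite Cayley graph. By Theorem 1(3) and the remark after its proof, $\partial G'$ is the Qing–Rafi boundary.

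We record two further consequences.

**(C1)** The two halves of a bi-infinite quasi-geodesic through $o$ are inequivalent. This is immediate from Proposition 7.2.

**(C2)** If $\gamma_n\to\gamma$ in $R_q$ and $\mathbf a$ is a cluster point of the sequence $[\gamma_n]$, then $\gamma\in\mathbf a$.

To see (C2), suppose $\gamma\notin\mathbf a$. Since $\mathbf a\cap R_q$ is closed, the obstacle $K=\{\gamma\}\cup\{\gamma_n:n\ge n_0\}$ misses $\mathbf a$ for large $n_0$. By symmetry, $N(K)$ is a neighbourhood of $\mathbf a$. It contains no $[\gamma_n]$ with $n\ge n_0$, a contradiction.

### The boundary is not compact

Let $C_n$ be a relator of stage $n$ through $o$, and let $x_n$ be its vertex opposite $o$. The two halves $\alpha_n^\pm$ of $C_n$ are geodesics from $o$ to $x_n$. After passing to a subsequence, they converge to rays $\alpha^\pm$. These form a geodesic line, since each $C_n$ is isometrically embedded.

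By (A0), there are rays $\beta_n$ through $x_n$ with uniform constants. Apply Lemma 2.3 to $\alpha_n^\pm$ and $\beta_n$. It gives rays $\gamma_n^\pm\in[\beta_n]$, with uniform constants, such that $\gamma_n^\pm\to\alpha^\pm$.

By (C2), a cluster point of the sequence $[\beta_n]$ would contain both $\alpha^+$ and $\alpha^-$. This contradicts (C1). So the sequence has no cluster point, and $\partial G'$ is not compact.

### The boundary is metrizable

By Theorem 1(1) and 1(6), $\partial G'$ is $T_1$ and second countable. By Urysohn's theorem, it remains to prove regularity.

Let $\mathbf a\in N(K)$ with $K\subset R_q$. Choose a compact neighbourhood $K'$ of $K$ in $R_{8q^3}$ that is disjoint from the closed set $\mathbf a\cap R_{8q^3}$. Then $\mathbf a\in N(K')$. We claim that the closure of $N(K')$ lies in $N(K)$.

If not, there are $\mathbf b_n\in N(K')$ converging to a class $\mathbf b$ that contains a ray $\beta\in K$. Choose geodesic rays $\sigma_n\in\mathbf b_n$. After passing to a subsequence, they agree with a geodesic ray $\sigma$ on longer and longer initial intervals. By (C2), $\sigma\in\mathbf b$, so $\beta\preceq_{4q^3}\sigma$ by (7.1).

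By (G), for each $T$ and all large $n$, some $8q^3$-ray agrees with $\beta$ on $[0,T]$ and ends in $\sigma_n$. For large $T$, this ray lies in $K'\cap\mathbf b_n$. This contradicts $\mathbf b_n\in N(K')$ and proves the claim.

### Relative hyperbolicity

Suppose $G'$ is hyperbolic relative to mono-directional subgroups. Peripheral subgroups are finitely generated and undistorted [O]. An infinite one has a geodesic line through the identity in its own Cayley graph, and the two halves of this line are equivalent there.

The first part of the proof of Theorem 1(2) shows that quasi-isometric embeddings preserve $\preceq$. So the two halves remain equivalent in $G'$, contradicting (C1).

Hence there is no infinite peripheral subgroup, and $G'$ is hyperbolic. But $X$ contains arbitrarily long isometrically embedded cycles, a contradiction. This completes the proof of Theorem 3. ∎
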